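\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sub}[1]{\underline{#1}}
\newcommand{\simplex}{\triangle}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\cost}{cost}

\title[PSN polytopes and neighborly permutahedra]{Prodsimplicial-Neighborly Polytopes of Bounded Dimension, and Neighborly Permutahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the graph of a product of any number of simplices is the graph of a polytope of dimension at most $29$, as soon as one simplex is large compared to the others. For polytopes obtained by projecting the product, Matschke, Pfeifle \& Pilaud showed that the dimension must grow linearly with the number of factors that are not segments.

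We also extend the theory of projected deformed products to polytopes that are not products. The $k$-skeleton of every permutahedron of dimension at least $2k+2$ is the $k$-skeleton of a polytope of dimension $2k+2$, which is optimal. In particular, the Cayley graph of the symmetric group $S_n$ with respect to adjacent transpositions is the graph of a $4$-polytope for all $n\ge5$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions}

For a tuple $\sub n=(n_1,\dots,n_r)$ of positive integers, write $\simplex_{\sub n}$ for the product of $r$ simplices of dimensions $n_1,\dots,n_r$. Its graph is the Cartesian product $K_{n_1+1}\times\dots\times K_{n_r+1}$ of complete graphs.

\begin{definition}[\cite{MPP11}]
A \emph{$(k,\sub n)$-prodsimplicial-neighborly} polytope, or \emph{$(k,\sub n)$-PSN} polytope, is a convex polytope with the same $k$-skeleton as $\simplex_{\sub n}$, up to combinatorial equivalence. The least dimension of such a polytope is $\delta(k,\sub n)$. The least dimension of one that is a projection of a realization of $\simplex_{\sub n}$ is $\delta_{pr}(k,\sub n)$.
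\end{definition}

Here a \emph{realization} of a polytope is any polytope combinatorially equivalent to it. Matschke, Pfeifle \& Pilaud \cite[Theorem~1.4]{MPP11} proved that
\begin{equation}\label{eq:mpp}
\delta_{pr}(k,\sub n)=2k+r+1
\qquad\text{if all } n_i\ge2 \text{ and } 0\le k\le\sum_i\Big\lfloor\frac{n_i-2}{2}\Big\rfloor .
\end{equation}
Their lower bound, like those of Sanyal \cite{San09} and R\"orig \& Sanyal \cite{RS12}, applies only to projections. It leaves open whether the graph itself forces the dimension to grow with $r$.

Three classical families of simple polytopes show no such growth. Simplices, cubes \cite{JZ00} and products of even polygons \cite{Zie04,SZ10} have realizations whose $k$-skeleton survives a projection to $\R^{2k+2}$. The last two results, and the extensions in \cite{MPP11}, rely on a decomposition of the polytope as a product.

\subsection{Outline and main results}

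Sections~\ref{sec:local} and~\ref{sec:grid} construct PSN polytopes that are not projected products. Section~\ref{sec:towers}, which can be read independently, constructs projections of polytopes that are not products. The statements below carry the numbers under which they are proved.

\medskip
\paragraph{\bf Products of simplices.}
One large factor removes the dependence on $r$ altogether.

\medskip\noindent\textbf{Theorem \ref{thm:main}.} {\it
For any $n_1,\dots,n_r\ge1$ and any $N\ge 40r^2\prod_i(n_i+1)^2$,
\[
\delta\big(1,(n_1,\dots,n_r,N)\big)\ \le\ 29 .
\]}

If all $n_i\ge2$, then \eqref{eq:mpp} gives $\delta_{pr}=r+4$ for the same parameters. So $\delta_{pr}/\delta$ is unbounded, even when all simplices are required to be large. Moreover, no lower bound on $\delta(1,\sub n)$ that is monotone under adding a factor can exceed $29$.

The proof first builds a point configuration that has the right graph as long as only the linear functionals in a certain convex cone are considered. The last simplex is then used to replace every functional by one in this cone.

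\medskip
\paragraph{\bf Permutahedra.}
We replace products by \emph{towers} of fans, and prove in Theorem~\ref{thm:tower} that every tower admits an optimal projection. The main case is the following.

\medskip\noindent\textbf{Corollary \ref{cor:perm}.} {\it
Let $P$ be a permutahedron of type $A$ or $B$, or any product of such permutahedra and even polygons. If $\dim P\ge2k+2$, then the least dimension of a polytope with the $k$-skeleton of $P$ is exactly $2k+2$.}

\medskip
For products of segments and of even polygons, this gives back the skeleton statements of \cite{JZ00,Zie04,SZ10}. For type $D$ we reach dimension $2k+4$ (Proposition~\ref{prop:D}).

\begin{remark}
We do not determine $\delta(1,\sub n)$ completely. In particular, we do not decide whether it remains bounded when no factor is large, as for products of triangles. The constant $29$ has not been optimized.
\end{remark}

\begin{remark}
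Several ingredients are borrowed. The iterated reflections of Section~\ref{sec:grid} are the mechanism behind deformed cubes and products \cite{AZ99}, the approximations of the disk in \cite{BN01}, and the folding maps of \cite{MPCB14}. Our folded grids are nets of planar quadrilaterals in the sense of \cite{BS08}. Proposition~\ref{prop:close} combines a deformed product with Carath\'eodory's trigonometric moment curve; its closest relative is the construction of polytopal products with non-polytopal factors in \cite{PPS12}. Towers are modeled on the fibrations of supersolvable arrangements \cite{BEZ90}, and Lemma~\ref{lem:parity} on Gale's Evenness Criterion.
\end{remark}

\section{Constructions from local realizations}\label{sec:local}

\subsection{Spaces of functions}

For a real function $f$ on a finite set $V$, let $\tp(f)$ be the set of points where $f$ is maximal. We regard the vertices and edges of a graph as sets of size one and two.

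\begin{lemma}\label{lem:space}
Let $G$ be a graph on $V$, and let $W\subset\R^V$ be a linear space containing the constants. Suppose that each vertex and each edge of $G$ equals $\tp(f)$ for some $f\in W$, and that each set $\tp(f)$ of size two, with $f\in W$, is an edge. Then $G$ is the graph of a polytope of dimension $\dim W-1$.
\end{lemma}

\begin{proof}
Take a basis $1,f_1,\dots,f_d$ of $W$ and the convex hull of the points $(f_1(v),\dots,f_d(v))$ for $v\in V$. It has dimension $d$, and the sets $\tp(f)$ record which points lie on its nonempty faces. The points are therefore distinct vertices, and the edges are the sets $\tp(f)$ of size two.
\end{proof}

We now impose these conditions only on a cone of functions.

\begin{definition}\label{def:local}
A \emph{local realization} in $\R^D$ of a graph $G$ on $V$ consists of a linear map $g:\R^D\to\R^V$ and a full-dimensional polyhedral cone $\Omega\subsetneq\R^D$ such that
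\begin{enumerate}
\item[(i)] each vertex and each edge of $G$ equals $\tp g(y)$ for some $y$ in the interior of $\Omega$;
\item[(ii)] if $y\in\Omega$ and $\tp g(y)$ has size two, then it is an edge of $G$.
\end{enumerate}
\end{definition}

\subsection{Closing up with a simplex}

\begin{proposition}\label{prop:close}
Suppose that $G$ has a local realization in $\R^D$ whose cone has $m$ facets. Then, for every $N\ge3m$, the product $G\times K_N$ is the graph of a polytope of dimension at most $5D-1$.
\end{proposition}

\begin{proof}
Fix an interior point $y_0$ of $\Omega$, and write $\Omega=\{y\mid\omega_j(y)\ge0\text{ for all } j\in[m]\}$ with linear forms satisfying $\omega_j(y_0)=1$. Choose $C>0$ so that the function $p:=g(y_0)+C$ is positive on $V$.

Let $A$ be a set of $N$ points on the circle $\R/2\pi\mathbb Z$ that contains the vertex sets $T_1,\dots,T_m$ of $m$ distinct equilateral triangles. Put $\omega_\tau:=\omega_j$ for $\tau\in T_j$, and $\omega_\tau:=\omega_1$ for the other $\tau\in A$. Let $Y$ be a trigonometric polynomial of degree at most two with values in $\R^D$, and let $\bar Y$ be its constant term. Define a function on $V\times A$ by
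\[
\Phi_Y(v,\tau)\ :=\ g(\bar Y)(v)-p(v)\,\omega_\tau\big(Y(\tau)\big).
\]
These functions form a linear space of dimension at most $5D$. It contains the constants, since $\Phi_{y_0}=-C$.

Let $s$ be the minimum of $\omega_\tau(Y(\tau))$ over $A$, and $B\subset A$ the set where it is attained. For fixed $v$, the function $\Phi_Y(v,\cdot)$ is maximal exactly on $B$, with value $g(\bar Y-sy_0)(v)-sC$. Hence
\begin{equation}\label{eq:top}
\tp\Phi_Y\ =\ \tp g(\bar Y-sy_0)\times B .
\end{equation}
As $Y$ has degree at most two, its average over each $T_j$ is $\bar Y$. Thus $\omega_j(\bar Y)\ge s$ for all $j$, which means that $\bar Y-sy_0\in\Omega$. By (ii), the set \eqref{eq:top} is an edge of $G\times K_N$ whenever it has size two.

Conversely, take an interior point $y$ of $\Omega$ and $a,b\in A$, possibly equal. For
\[
Y(\tau):=\big(1-\cos(\tau-a)\big)\big(1-\cos(\tau-b)\big)\,y
\]
we have $s=0$ and $B=\{a,b\}$, and $\bar Y$ is a positive multiple of $y$. By (i), all vertices and edges of $G\times K_N$ occur in \eqref{eq:top}. Lemma~\ref{lem:space} applies.
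\end{proof}

\section{Local realizations of products of simplices}\label{sec:grid}

Let $G$ be the graph of $\simplex_{\sub n}$, on the vertex set $V:=\prod_{i\in[r]}\{0,\dots,n_i\}$. A \emph{line} in direction $i$ is a subset of $V$ obtained by fixing all coordinates but the $i$-th. Two vertices are adjacent if and only if they lie on a common line. We construct a local realization of $G$ in $\R^6$.

\subsection{Folded grids}

Write the points of $\R^6$ as $y=(\zeta_0,\zeta_1,\zeta_2,\theta,\alpha,\beta)$. Fix a small $\varepsilon>0$ and a large $M$, both depending on $\sub n$. For $i\in[r]$ and $b\in[n_i]$, define the linear forms
\[
t_i:=\varepsilon^i(\zeta_2-2i\zeta_1+i^2\zeta_0),\qquad
\lambda_i:=\tfrac12\varepsilon^i(\zeta_1-i\zeta_0),\qquad
w_{i,b}:=\lambda_i+(2b-1)t_i+\alpha b^2+\beta b^3 .
\]
For $v\in V$, define further linear forms by $\theta^v_0:=\theta$ and
\[
z^v_{i,b}:=\theta^v_{i-1}-w_{i,b},\qquad
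\theta^v_i:=\theta^v_{i-1}+2\sum_{b=1}^{v_i}(-1)^b z^v_{i,b}.
\]
The form $z^v_{i,b}$ depends only on $v_1,\dots,v_{i-1}$, and $\theta^v_{i-1}$ enters $\theta^v_i$ with coefficient $(-1)^{v_i}$. Induction on $v_i$ gives
\begin{equation}\label{eq:fold}
\theta^v_i-\lambda_i=(-1)^{v_i}\big(\theta^v_{i-1}-\lambda_i-2v_it_i\big)\qquad\text{when }\alpha=\beta=0 .
\end{equation}
The \emph{folded grid} is the linear map $g:\R^6\to\R^V$ given by
\[
g(y)(v)\ :=\ \sum_{i=1}^r M^{r-i}\sum_{b=1}^{v_i}z^v_{i,b}(y).
\]

Suppose that $v'$ arises from $v$ by raising the $i$-th coordinate from $b-1$ to $b$. Then each $\theta_j$ with $j\ge i$ changes by $\pm2z^v_{i,b}$. Therefore
\begin{equation}\label{eq:step}
g(y)(v')-g(y)(v)=\kappa\, z^v_{i,b}(y),\qquad\text{where }\ \kappa=M^{r-i}+\sum_{j>i}\pm2v_jM^{r-j}.
\end{equation}
The number $\kappa$ does not depend on $y$, and it is positive because $M$ is large.

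Consider the open cone
\[
\cK:=\{y\in\R^6\mid w_{i,1}(y)<\dots<w_{i,n_i}(y)\text{ for all }i\in[r]\}.
\]

\begin{lemma}\label{lem:K}
If $y\in\cK$ and $\tp g(y)$ has size two, then it is an edge of $G$.
\end{lemma}

\begin{proof}
Let $v,v'$ be the two maximizers. Let $i$ be the first coordinate in which they differ, say $v_i<v'_i$, and put $z_b:=z^v_{i,b}(y)=z^{v'}_{i,b}(y)$. By \eqref{eq:step}, we have $z_{v_i+1}\le0\le z_{v'_i}$. Since $z_b$ decreases with $b$, it follows that $z_{v_i+1}=0$. Raising $v_i$ by one thus yields another maximizer, which must be $v'$.
\end{proof}

\subsection{Exposing the lines}

The remaining edges of $G$ appear near points where a whole line is maximal.

\begin{lemma}\label{lem:line}
For each line $\ell$, in direction $i$ say, there is a point $y_\ell\in\R^6$ with $\tp g(y_\ell)=\ell$ at which
\[
\zeta_0=1,\qquad \alpha=\beta=t_i=0,\qquad t_j>0\ \text{ for } j\ne i,\qquad \theta^v_{i-1}=\lambda_i\ \text{ for } v\in\ell .
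\]
\end{lemma}

\begin{proof}
Fix $v\in\ell$. Set $\alpha=\beta=0$ and $(\zeta_0,\zeta_1,\zeta_2)=(1,\,i+\sigma,\,i^2+2i\sigma)$, with $|\sigma|\le\frac1{10}$. Then
\[
t_j=\varepsilon^j(i-j)(i-j+2\sigma)\qquad\text{and}\qquad\lambda_j=\tfrac12\varepsilon^j(i-j+\sigma).
\]
So $t_i=0$ and $\lambda_i=\frac12\varepsilon^i\sigma$, while $t_j-|\lambda_j|\ge\frac14\varepsilon^j$ for $j\neq i$. Run \eqref{eq:fold} backwards, by setting
\[
u_r:=0,\qquad u_{j-1}:=\lambda_j+2v_jt_j+(-1)^{v_j}(u_j-\lambda_j).
\]
Each $u_j$ is continuous in $\sigma$, and $u_j=O(\varepsilon^{j+1})$ uniformly in $\sigma$. For small $\varepsilon$, the difference $u_i-\lambda_i$ therefore changes sign on $[-\frac1{10},\frac1{10}]$. Choose $\sigma$ so that it vanishes, and put $\theta:=u_0$. This defines $y_\ell$, and $\theta^v_j=u_j$ at this point for all $j$.

We have $u_{i-1}=\lambda_i$, so all $z^v_{i,b}$ vanish. Consequently $g(y_\ell)$ is constant on $\ell$, and $\theta^{v'}_j=u_j$ for all $v'\in\ell$ and all $j$. For $j\ne i$,
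\[
|u_{j-1}-\lambda_j-2v_jt_j|\ =\ |u_j-\lambda_j|\ \le\ |\lambda_j|+O(\varepsilon^{j+1})\ <\ t_j .
\]
Hence $z^v_{j,b}$ is positive for $b\le v_j$ and negative for $b>v_j$. Now let $v'\notin\ell$, and let $j\ne i$ be minimal with $v'_j\ne v_j$. Then $z^{v'}_{j,b}=z^v_{j,b}$ at $y_\ell$. By \eqref{eq:step}, moving $v'_j$ one step towards $v_j$ increases $g(y_\ell)$, so $v'$ is not a maximizer.
\end{proof}

\begin{lemma}\label{lem:edges}
Each vertex and each edge contained in $\ell$ equals $\tp g(y)$ for points $y$ arbitrarily close to $y_\ell$.
\end{lemma}

\begin{proof}
For $y$ near $y_\ell$, all maximizers lie in $\ell$, which we identify with $\{0,\dots,n_i\}$. For $v\in\ell$, the four forms $\theta^v_{i-1}-\lambda_i$, $t_i$, $\alpha$, $\beta$ are linearly independent and vanish at $y_\ell$. Given a polynomial $z$ of degree at most three, we can thus find $y$ arbitrarily close to $y_\ell$ for which $b\mapsto z^v_{i,b}(y)$ is a positive multiple of $z$. By \eqref{eq:step}, it remains to choose $z$ so that
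\[
F(c):=\sum_{b=1}^c\kappa_b\,z(b)
\]
has the prescribed maximizers, where the $\kappa_b$ are given positive numbers.

For a vertex $a$, take $z(b)=a+\frac12-b$. For an edge $\{a,a'\}$ with $a<a'$, take
\[
z(b)=\big(b-a-\tfrac12\big)\big(a'+\tfrac12-b\big)(b-\rho),
\]
where $\rho$ is determined by $F(a)=F(a')$. This $\rho$ is an average of $a+1,\dots,a'$ with positive weights. The function $F$ increases strictly up to $a$ and decreases strictly after $a'$. In between, its increments have the sign of $b-\rho$, so $F(c)<F(a)$ for $a<c<a'$.
\end{proof}

\subsection{A projective transformation}

We cannot simply take for $\Omega$ a small thickening of the cone spanned by the $y_\ell$. That cone may contain segments in the boundary of $\cK$, next to which Lemma~\ref{lem:K} says nothing. A projective transformation of the configuration bends the troublesome segments into $\cK$.

\begin{proposition}\label{prop:local}
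The graph $G$ has a local realization in $\R^6$ whose cone has at most $49\Lambda^2$ facets, where $\Lambda$ is the number of lines.
\end{proposition}

\begin{proof}
Let $\cU$ be the set of all $y$ with $\zeta_0>0$ for which either $y\in\cK$, or $\tp g(y)$ is contained in a line. This set is open and invariant under positive scaling. By Lemma~\ref{lem:K}, each set $\tp g(y)$ of size two, with $y\in\cU$, is an edge.

All $t_i$ are positive at $y_0:=(1,0,1,0,0,0)$. Choose $C>0$ so that $p:=g(y_0)+C$ is positive on $V$, and define
\[
\gamma(y):=\frac{g(y)}{p},\qquad
\nu(y):=y-\big(\max\gamma(y)\big)\,y_0,\qquad
\iota(y):=y+\frac{\max g(y)}{C}\,y_0 .
\]
Here the division is pointwise and the maxima are taken over $V$. The map $\gamma$ is linear, and $\nu$ and $\iota$ are continuous and positively homogeneous. The function $g(y)-(\max\gamma(y))\,p$ is nonpositive, vanishes exactly on $\tp\gamma(y)$, and differs from $g(\nu(y))$ by a constant. This proves the first of the identities
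\begin{equation}\label{eq:proj}
\tp\gamma(y)=\tp g(\nu(y)),\qquad\quad
\gamma(\iota(y))=\frac{g(y)-\max g(y)}{p}+\frac{\max g(y)}{C},
\end{equation}
and the second follows from $g(y_0)=p-C$.

Let $Q$ be the convex hull of the points $\iota(y_\ell)$. We claim that $\nu(Q)\subset\cU$. Consider a convex combination $y=\sum_\ell\mu_\ell\,\iota(y_\ell)$ and the nonpositive function
\[
f:=\sum_\ell\mu_\ell\,\frac{g(y_\ell)-\max g(y_\ell)}{p}.
\]
Put $s:=-\max f\ge0$. By \eqref{eq:proj}, we have $\gamma(y)=f+\frac1C\sum_\ell\mu_\ell\max g(y_\ell)$, and therefore
\[
\nu(y)=\sum_\ell\mu_\ell\, y_\ell+s\,y_0 .
\]
This point has $\zeta_0>0$ and $\alpha=\beta=0$. If $s>0$, then all $t_i$ are positive there, so it lies in $\cK$. If $s=0$, then $\tp g(\nu(y))$ is the zero set of $f$, which is contained in every line $\ell$ with $\mu_\ell>0$. The claim follows.

Since $Q$ is compact, we have $\nu(Q+\Sigma)\subset\cU$ for a sufficiently small $6$-simplex $\Sigma$ with the origin in its interior. Let $\Omega$ be the cone spanned by $Q+\Sigma$. It is pointed, because $\nu(0)=0\notin\cU$.

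We check that $(\gamma,\Omega)$ is a local realization. Condition (ii) holds on $\Omega\smallsetminus\{0\}$ by \eqref{eq:proj}. It also holds at $0$, as $|V|=2$ only for $G=K_2$. For $y$ close to $y_\ell$, the point $\iota(y)$ is interior to $\Omega$ and $\tp\gamma(\iota(y))=\tp g(y)$. So (i) follows from Lemma~\ref{lem:edges}.

Finally, $\Omega$ is the cone over a $5$-polytope with $h\le7\Lambda$ vertices. By the Upper Bound Theorem, it has at most $2\binom{h-3}{2}\le49\Lambda^2$ facets.
\end{proof}

\begin{theorem}\label{thm:main}
For any $n_1,\dots,n_r\ge1$ and any $N\ge 40r^2\prod_i(n_i+1)^2$,
\[
\delta\big(1,(n_1,\dots,n_r,N)\big)\ \le\ 29 .
\]
\end{theorem}

\begin{proof}
There are $\Lambda\le r|V|/2$ lines, so $3\cdot49\Lambda^2\le N+1$. Apply Proposition~\ref{prop:close} to Proposition~\ref{prop:local}, with $D=6$.
\end{proof}

\begin{remark}
Any of the first $r$ simplices with $n_i\ge2$ may be replaced by an $(n_i+1)$-gon, even or odd. For such a factor, omit $\alpha b^2+\beta b^3$ from $w_{i,b}$. By \eqref{eq:step}, the restrictions of the $g(y)$ to a line in direction $i$ are then, up to constants, the linear functionals on the points $\sum_{b\le c}\kappa_b(1,2b-1)$, for $0\le c\le n_i$. These points are the vertices of a convex polygon, in cyclic order. So the maximizing pairs inside the line are exactly the edges of the cycle, and the rest of the proof is unchanged.
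\end{remark}

\section{Projections of deformed permutahedra}\label{sec:towers}

\subsection{Towers}

A function is \emph{piecewise linear} on a fan if it is linear on each cone. A \emph{colored fan} is a complete fan $\cF$ in $\R^m$ with a piecewise linear map $x=(x_1,\dots,x_m)$ that sends each maximal cone bijectively onto the orthant $\R^m_{\ge0}$.

Choose integers $p_0,\dots,p_L\in[m+1]$ with $|p_l-p_{l-1}|=1$, called a \emph{walk}, and put $c_l:=\min(p_{l-1},p_l)$. Choose also a piecewise linear function $f_0$ on $\cF$, and set $f_l:=f_{l-1}+x_{c_l}$. The corresponding \emph{extension} $\cF'$ is the fan in $\R^m\times\R$ obtained by cutting the cones $\sigma\times\R$, for $\sigma\in\cF$, along the \emph{sheets} $z=f_l(y)$. It is colored by the vector $x'(y,z)$ obtained from $x(y)$ as follows:
\begin{itemize}
\item if $z\le f_0$, insert $f_0-z$ at position $p_0$;
\item if $f_{l-1}\le z\le f_l$, split the entry $x_{c_l}$ into $z-f_{l-1}$ at position $p_{l-1}$ and $f_l-z$ at position $p_l$;
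\item if $z\ge f_L$, insert $z-f_L$ at position $p_L$.
\end{itemize}
These rules agree on the sheet $z=f_l$, where they insert a zero at position $p_l$.

\begin{definition}
A \emph{tower} is a colored fan obtained from $\R^0$ by successive extensions.
\end{definition}

\begin{example}\label{ex:towers}
A new factor can be attached to a tower by the one-term walk $m+1$ with $f_0=0$. It can then be enlarged in the following ways, where $z_1,\dots,z_j$ denote its current coordinates.
\begin{enumerate}
\item \emph{Type $A$.} The last $j$ entries of $x$ are the gaps between the sorted values of $0,z_1,\dots,z_j$. Take these values as $f_0,\dots,f_j$, with the walk $m-j+1,\dots,m+1$.
\item \emph{Type $B$.} The last $j$ entries of $x$ are the gaps between the sorted values of $0,|z_1|,\dots,|z_j|$. Take the sorted values of $0,\pm z_1,\dots,\pm z_j$ as $f_0,\dots,f_{2j}$, with the walk from $m+1$ down to $m-j+1$ and back.
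\item \emph{A $2h$-gon.} For $j=1$, take the sorted values of $0,z_1,\dots,(h-2)z_1$, with a walk alternating between $m+1$ and $m$.
\end{enumerate}
So every product of even polygons and permutahedra of types $A$ and $B$ has a normal fan that is combinatorially equivalent to a tower.
\end{example}

\subsection{A parity lemma}

The \emph{ties} of a cone $\tau$ in a colored fan are the positions $c$ for which $x_c$ vanishes on $\tau$. They form a set $T(\tau)$ whose size is the codimension of $\tau$, and the faces of $\tau$ correspond to the supersets of $T(\tau)$. A \emph{run} is a maximal interval of ties. We put
\[
\cost(T):=\sum_{R\text{ run of }T}\big\lceil |R|/2\big\rceil .
\]
Fix $k\ge0$, and call $\tau$ \emph{cheap} if $\cost(T(\tau))\le k$. Cones of codimension at most $k$ are cheap, and cheap cones have codimension at most $2k$.

The \emph{base} of a cone of $\cF'$ is its projection, a cone of $\cF$. Its pattern of ties is obtained by deleting one position. This shortens a run or merges two possibly empty runs, so it does not increase the cost. Hence cheap cones have cheap bases.

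\begin{lemma}\label{lem:parity}
Let $\cF'$ be an extension of a colored fan in $\R^m$, with $m\ge2k+1$. The cones of $\cF'$ with nonzero base can be given signs so that the following hold.
\begin{enumerate}
\item[(a)] Given finitely many points in the relative interiors of such cones, some piecewise linear function on $\cF'$ has at each point the sign of its cone.
\item[(b)] Each cheap cone has two faces with cheap bases and opposite signs.
\end{enumerate}
\end{lemma}

\begin{proof}
Prolong the walk backwards to $p_{-J},\dots,p_0$ so that the $c_l$ with $-J<l\le0$ cover $[m]$. Writing $t_+:=\max(t,0)$, define nonnegative piecewise linear functions
\[
e_l:=\begin{cases}
x_{c_l}(y)&\text{if }-J<l\le0,\\
(z-f_{l-1})_+-(z-f_l)_+&\text{if }1\le l\le L,\\
(z-f_L)_+&\text{if }l=L+1,
\end{cases}
\]
and put
\[
U:=\sum_l(-M)^le_l-M^{L+2}(f_0-z)_+ .
\]
Consider a point $(y,z)$ with $y\ne0$, and let $\lambda$ be the largest index with $e_\lambda>0$. For large $M$, the sign of $U(y,z)$ is $-1$ if $z<f_0$, and $(-1)^\lambda$ otherwise. Define the \emph{pivot} $q$ to be $p_0$ in the first case and $p_{\lambda-1}$ in the second. In both cases the sign equals $(-1)^{q-p_0+1}$. The pivot depends only on the cone $\tau$ containing $(y,z)$ in its relative interior. Giving $\tau$ this sign, we obtain~(a).

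The pivot has two properties.
\begin{enumerate}
\item \emph{If $\tau$ lies in no sheet, then $q$ is not a tie, and the face $x'_q=0$ of $\tau$ lies in a sheet $z=f_l$ with $p_l=q$.} Indeed, on $\tau$ we have $x'_q=f_0-z$ in the first case and $x'_q=z-f_{\lambda-1}$ in the second.
\item \emph{If $\tau$ lies in the sheet $z=f_l$, then $q$ is not a tie, and it is adjacent to the run containing $p_l$.} Indeed, on this sheet $e_j=0$ for $j>l$ and $e_j=x_{c_j}$ for $j\le l$. So $x_{c_j}=0$ for $\lambda<j\le l$, and $x_{c_\lambda}>0$. Inserting a zero just before or just after another zero gives the same vector. Hence $x'$ is also obtained by inserting a zero at position $p_\lambda$, which lies in the same run as $p_l$. The entry at the neighboring position $q=p_{\lambda-1}$ is then $x_{c_\lambda}>0$.
\end{enumerate}

To prove (b), let $\tau$ be cheap. Adding a tie next to a run of odd length does not change the cost. There is always room to do so, since a cheap cone has at most $2k<m+1$ ties. Passing to a face, we may thus assume that all runs of $\tau$ have even length.

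Let $q$ be the pivot of $\tau$, and $\tau'$ the face with ties $T(\tau)\cup\{q\}$. The run $R$ of $\tau'$ containing $q$ has an even number of elements on each side of $q$, so both its ends have the parity of $q$. By (1) and (2), the cone $\tau'$ lies in a sheet $z=f_l$ with $p_l\in R$. The ties of its base are obtained by shortening $R$ by one. They form runs of even length and total size $|T(\tau)|$, so this base is cheap, and in particular nonzero. By (2), the pivot of $\tau'$ is adjacent to $R$. Its parity differs from that of $q$, so $\tau$ and $\tau'$ have opposite signs.
\end{proof}

\subsection{Preserving the $k$-skeleton}

\begin{theorem}\label{thm:tower}
Let $P$ be a polytope of dimension $m\ge2k+2$ whose normal fan is combinatorially equivalent to a tower. Then some realization of $P$ has a projection to $\R^{2k+2}$ with the same $k$-skeleton as $P$. No polytope of smaller dimension has this $k$-skeleton.
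\end{theorem}

\begin{proof}
Let $\cF_0,\dots,\cF_m$ be the stages of the tower, and put $d:=2k+2$. We choose piecewise linear functions $U_j$ on $\cF_j$, with $U_j=0$ for $j<d$, and deform the stages by the homeomorphisms
\[
\Psi_{j+1}(y,z):=\big(\Psi_j(y),\,z-U_j(y)\big).
\]
Each $\Psi_j$ is linear on the cones of $\cF_j$.

For any such choice, $\Psi_j(\cF_j)$ is the normal fan of a polytope. Indeed, suppose that $h\circ\Psi_j^{-1}$ is a strictly convex support function for this fan, and put
\[
h'(y,z):=h(y)+\eta\sum_l|z-f_l(y)| .
\]
Then $h'\circ\Psi_{j+1}^{-1}$ is strictly convex across the images of the sheets for every $\eta>0$, as one sees by crossing them vertically. It is strictly convex across the vertical walls when $\eta$ is small. It is therefore a strictly convex support function for $\Psi_{j+1}(\cF_{j+1})$.

For $j\ge d$, let $S_j:=\Psi_j^{-1}(\R^d\times\{0\})$. This set meets each cone of $\cF_j$ in a convex cone. We choose the $U_j$ inductively so that
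\begin{equation}\label{eq:inv}
S_j\text{ meets the relative interior of each cone of }\cF_j\text{ with cheap base.}
\end{equation}
This holds for $S_d=\R^d$. Assume it for $j$, pick a point of $S_j$ in each of these relative interiors, and let $U_j$ be given by Lemma~\ref{lem:parity}(a).

Let $\sigma$ be a cheap cone of $\cF_j$. By Lemma~\ref{lem:parity}(b), the function $U_j$ takes both signs on $S_j\cap\sigma$. By \eqref{eq:inv}, this convex set meets the relative interior of $\sigma$. So there are points $y^\pm\in S_j$ in the relative interior of $\sigma$ with $\pm U_j(y^\pm)>0$. After multiplying $U_j$ by a large constant, we have
\[
U_j(y^-)<f_0(y^-)\qquad\text{and}\qquad U_j(y^+)>f_L(y^+)
\]
for all cheap $\sigma$, where $f_0,\dots,f_L$ define $\cF_{j+1}$. Now $S_{j+1}$ is the graph of $U_j$ over $S_j$. Over the segment $[y^-,y^+]$, it passes from below the lowest sheet to above the highest one. It thus meets the relative interior of every cone with base $\sigma$, which proves \eqref{eq:inv} for $j+1$.

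Let $P^\sim$ be a polytope with normal fan $\Psi_m(\cF_m)$, and $\pi$ the projection to the first $d$ coordinates. The face lattice of $\pi(P^\sim)$ is isomorphic to the poset of those faces of $P^\sim$ that are preimages of faces. By \eqref{eq:inv}, this poset contains all faces of dimension at most $k$. Each of its other elements properly contains a $k$-face. Hence the two $k$-skeleta are isomorphic.

For the last assertion, we use two classical facts \cite[Sections~11.1 and~11.2]{Gru03}. The $k$-skeleton of a polytope of dimension at least $2k+2$ contains a homeomorphic copy of the $k$-skeleton of the $(2k+2)$-simplex. By the theorem of van Kampen and Flores, the latter does not embed in the $2k$-sphere.
\end{proof}

Together with Example~\ref{ex:towers}, this gives our second main result.

\begin{corollary}\label{cor:perm}
Let $P$ be a permutahedron of type $A$ or $B$, or any product of such permutahedra and even polygons. If $\dim P\ge2k+2$, then the least dimension of a polytope with the $k$-skeleton of $P$ is exactly $2k+2$. \qed
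\end{corollary}

For $k=0$, we obtain a realization of the permutahedron of $S_n$ with all $n!$ vertices on a planar shadow. For $k=1$ and $n\ge5$, we obtain a $4$-polytope with its graph.

\subsection{Type $D$}

\begin{proposition}\label{prop:D}
For $m\ge2k+4$, the $k$-skeleton of the permutahedron of type $D_m$ is that of a polytope of dimension $2k+4$.
\end{proposition}

\begin{proof}
We repeat the construction in the type $B$ tower, with $d:=2k+4$, but call $\tau$ cheap if
\[
\cost\big(T(\tau)\cup\{1,2\}\big)\le k+1 .
\]
Cones of codimension at most $k$ are cheap, since each additional tie raises the cost by at most one. Cheap cones still have cheap bases: deleting position $1$ or $2$ and then adding the ties $1,2$ amounts to adding them first and deleting position $3$. In the proof of Lemma~\ref{lem:parity}(b), start from the face with ties $T(\tau)\cup\{1,2\}$. The two resulting faces have the ties $1,2$. So does the base of $\tau'$, because $|R|\ge3$ if $1\in R$. Hence (b) still holds.

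The induction uses the signs of $U_j$ only on these faces. They are spanned by rays with at least two vanishing coordinates $z_i$, which are also rays of the simplicial fan of type $D_j$. We may therefore replace $U_j$ by a function that has the same values on these rays and is piecewise linear on the coarser fan of type $D_j$. Then $\Psi_m$ is linear on the cones of type $D_m$. Their images form the normal fan of a polytope, by the same argument with the sum in $h'$ taken over the hyperplanes $z=\pm z_i$.

Each cone of type $D_m$ of codimension at most $k$ contains a cone of type $B_m$ of the same dimension, so $S_m$ meets its relative interior. We conclude as before.
\end{proof}

The exceptional types have rank at most $8$. Hence the Cayley graph of every irreducible finite Coxeter group, with respect to its simple reflections, is the graph of a polytope of dimension at most $8$.

\end{document}
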